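\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Klein bottle surgeries and crosscap numbers]{Hyperbolic knots of large crosscap number with Klein bottle surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot which bounds a once-punctured Klein bottle has a Dehn surgery containing a Klein bottle.
We show that the converse fails for hyperbolic knots.
In fact, a single manifold containing a Klein bottle is obtained by $8$-surgery on hyperbolic knots of arbitrarily large crosscap number.
Thus Gabai's theorem that $0$-surgery determines the genus of a knot has no non-orientable counterpart.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in $S^3$ with exterior $E(K)$.
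We identify slopes on $\partial E(K)$ with elements of $\mathbb{Q}\cup\{1/0\}$, and write $K(r)$ for the result of $r$-surgery on $K$.
A \textit{spanning surface\/} for $K$ is a connected surface properly embedded in $E(K)$, orientable or not, whose boundary is one curve of integral slope.
Let $b(K)$ be the least first Betti number of a spanning surface.
The same minimum over non-orientable spanning surfaces is the \textit{crosscap number\/} of $K$, which is therefore at least $b(K)$.

A spanning surface of slope $r$ is capped off by a disk to a closed surface in $K(r)$.
In the orientable case, surgery creates nothing simpler.
Gabai \cite{Ga1} proved that the least genus of a closed, orientable, non-separating surface in $K(0)$ is the genus $g(K)$.
In particular, if $K(0)$ contains a non-separating torus, then $K$ bounds a once-punctured torus.

We consider the non-orientable case.
No surgery on a hyperbolic knot is expected to contain a projective plane, so the first surface of interest is the Klein bottle.
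Suppose that $K$ is hyperbolic and $K(r)$ contains a Klein bottle.
Then $r$ is an integer by Gordon and Luecke \cite{GL}.
Following \cite{Te1}, Ichihara and Teragaito \cite{IT} showed that $|r|\le 4g(K)+4$, and that $K$ bounds a once-punctured Klein bottle when equality holds.
See \cite{DY} for restrictions coming from Heegaard Floer homology.
Does $K$ always bound a once-punctured Klein bottle?
If not, is its crosscap number at least bounded?
In every hyperbolic example that we know of, the Klein bottle is a capped-off spanning surface.

There is evidence in both directions.
For the non-orientable surface of genus three and non-integral slopes, Baker, Gordon and Luecke conjecture that the closed surface always comes from a small spanning surface \cite[Conjecture 7.1]{BGL}.
On the other hand, a separating torus created by surgery may be forced to meet the core of the attached solid torus four times \cite{EM}, or arbitrarily often \cite{Os,Te2}.
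We answer both questions in the negative.

\begin{theorem}\label{thm:main}
There are a closed $3$-manifold $M$ containing a Klein bottle and infinitely many hyperbolic knots $K_j$ with $K_j(8)\cong M$, such that the crosscap number of $K_j$ tends to infinity.
Moreover, the least number of points in which a Klein bottle in $K_j(8)$ meets the core of the attached solid torus tends to infinity.
\end{theorem}

The growth of the crosscap number is a general phenomenon.
A \textit{band sum of the Hopf link\/} is a knot obtained by joining the two components of the Hopf link with a band.
Every knot of unknotting number one is of this form.

\begin{theorem}\label{thm:general}
Let $K$ be a band sum of the Hopf link with $g(K)\ge 2$, and let $n$ be an integer with $|n|\ge 5$.
Then there are knots $K=K_0,K_1,K_2,\dots$ and constants $a,a'>0$ such that $K_j(n)\cong K(n)$ and $b(K_j)\ge aj-a'$ for all $j$.
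\end{theorem}

We obtain $K_j$ as the surgery dual of a curve on a once-punctured torus in $K(n)$.
Surgery on such curves is familiar from Berge's knots on genus one fibers (see \cite{Ba,BHL}).
That band sums of the Hopf link give infinitely many knots with a common surgery is due to Abe, Jong, Luecke and Osoinach \cite{AJLO}, building on \cite{Os}, and our sequence is closely related to their operation $(*n)$.
The new point is the lower bound for all spanning surfaces.
It comes from comparing Euler characteristic with distance in the Farey graph, an idea that goes back to Bredon and Wood \cite{BrW} for one-sided surfaces and to Hartshorn \cite{Ha} for Heegaard splittings (see also \cite{Li}).

\section{Construction}\label{sec:const}

Let $K$ be a band sum of the Hopf link $H=H_+\cup H_-$, let $n$ be a non-zero integer, and put $M=K(n)$.
A regular neighborhood $U$ of the union of $H$ and the band is a genus two handlebody containing $K$.
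The disk $D\subset U$ dual to the band meets $K$ twice, and it cuts $U$ into solid tori $U_\pm$ with cores $H_\pm$.
Put $V=S^3-\mathrm{Int}\,U$.
Attaching a $2$-handle to $V$ along $\partial D$ gives the exterior $Z\cong T^2\times I$ of $H$.

\begin{lemma}\label{lem:product}
The result of $n$-surgery on $K$ in $U$ is a product $F\times[-1,1]$, where $F$ is a once-punctured torus and $\partial F\times\{0\}=\partial D$.
The core of the attached solid torus is $s_0\times\{0\}$ for a non-separating curve $s_0\subset F$, and its surface framing is the meridian of $K$.
\end{lemma}

\begin{proof}
The arc $K\cap U_\pm$ runs from $D$ along the band, once around $H_\pm$, and back.
Slide one foot of its tubular neighborhood along the other leg up to $H_\pm$.
The tube becomes a neighborhood of the union of $H_\pm$ and a radial arc.
Hence $U_\pm\cap E(K)$ is $T^2\times I$ with a vertical tube removed.
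This is the product of a once-punctured torus and an interval, with one end $\partial U_\pm-\mathrm{Int}\,D$.

Since $n$ is an integer, the two meridians $D\cap\partial E(K)$ are longitudes of the attached solid torus.
They cobound an annulus $A$ there which contains the core and is parallel to each of the annuli $U_\pm\cap\partial E(K)$.
Thus $F=(D\cap E(K))\cup A$ cuts the surgered manifold into copies of the two products above.
The core of $A$ is the required curve $s_0$.
\end{proof}

So $M=V\cup(F\times[-1,1])$.
Put $F_\pm=F\times\{\pm1\}\subset\partial V$.
A non-separating simple closed curve or an essential arc in $F$ has a \textit{slope}, which is a primitive element of $H_1(F)$ up to sign.
We write $x\cdot y$ for the intersection number on $H_1(F)$.

Since $\partial D$ is null-homologous in $V$, we have $H_1(V)=H_1(Z)$.
Hence the inclusions of $F_\pm$ induce isomorphisms $i_\pm\colon H_1(F)\to H_1(V)$.
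Put $\varphi=i_-^{-1}i_+$.
The boundary orientations are opposite at the two ends of $F\times[-1,1]$, and also at the two ends of $Z$, so $\det\varphi=1$.

\begin{lemma}\label{lem:lens}
We have $|2-\mathrm{tr}\,\varphi|=|n|$.
For a slope $s$, surgery on $s\times\{0\}\subset M$ with the surface framing yields $S^3$ if and only if $s\cdot\varphi(s)=\pm1$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence gives $H_1(M)\cong\mathrm{coker}(\varphi-1)$.
Hence $|n|=|\det(\varphi-1)|=|2-\mathrm{tr}\,\varphi|$.

The surgery attaches a $2$-handle along $s\times\{0\}$ to each of $F\times[0,1]$ and $F\times[-1,0]$.
These become solid tori with meridians $s\times\{\pm1\}$, and they are glued along a disk bounded by $\partial D$.
So the result is $Z$ filled along $s$ on both boundary tori.
This is a union of two solid tori whose meridians are $i_-(\varphi(s))$ and $i_-(s)$.
\end{proof}

For $j\ge0$, put $s_j=\varphi^j(s_0)$.
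Surgery on $s_0$ recovers $S^3$, so
\[
s_j\cdot s_{j+1}=s_0\cdot\varphi(s_0)=\pm1 .
\]
Hence surgery on $s_j\times\{0\}$ also yields $S^3$.
We define $K_j\subset S^3$ to be the core of this surgery.
Thus $K_0=K$, the manifold $E(K_j)$ is the exterior of $s_j\times\{0\}$ in $M$, and the meridian of $K_j$ is the surface framing.

\begin{lemma}\label{lem:slope}
$K_j(n)\cong M$, and the core of the attached solid torus is $s_j\times\{0\}$.
\end{lemma}

\begin{proof}
The meridian of $s_j\times\{0\}$ is an integral slope $n_j$ for $K_j$, and we must show that $n_j=n$.
Let $\theta(x,y)\in\mathbb{Q}$ be the linking number of $x\times\{1\}$ and $y\times\{0\}$ in $M$.
Since the surface framing is the meridian of $K_j$, we have $\theta(s_j,s_j)=-1/n_j$.
The cycle $x\times\{1\}$ is homologous in $V$ to $\varphi(x)\times\{-1\}$, so $\theta(x,y)=\theta(y,\varphi(x))$.
Using this twice gives $\theta(x,y)=\theta(\varphi(x),\varphi(y))$.
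Hence $n_j=n_0=n$.
\end{proof}

The \textit{Farey graph\/} has the slopes as vertices, with $x$ and $y$ adjacent when $x\cdot y=\pm1$.
Let $d$ be its path metric.
The Euclidean algorithm gives $d(x,y)\le|x\cdot y|$, and $d(x,y)\le2$ whenever $|x\cdot y|\le3$.

\begin{lemma}\label{lem:far}
If $|n|\ge5$, then $d(s_0,s_j)\ge j$.
\end{lemma}

\begin{proof}
We have $s_{i-1}+s_{i+1}=(\mathrm{tr}\,\varphi)s_i$, and $|\mathrm{tr}\,\varphi|\ge3$ by Lemma \ref{lem:lens}.
In coordinates where $s_i=1/0$, the slopes $s_{i-1}$ and $s_{i+1}$ are integers differing by at least $3$.
Choose an integer $t_i$ strictly between them and not adjacent to $s_{i+1}$.
In the usual picture of the Farey graph in the disk, the edge $[s_i,t_i]$ separates $s_{i-1}$ from $s_{i+1}$.
It has no vertex in common with $[s_{i+1},t_{i+1}]$.
Thus the edges $[s_i,t_i]$ for $1\le i\le j-1$ are nested and mutually disjoint, and each separates $s_0$ from $s_j$.
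A path from $s_0$ to $s_j$ must visit a vertex of each.
\end{proof}

\section{Properties of $V$}\label{sec:V}

From now on, we assume that $g(K)\ge2$.
Thicken the annulus $\partial F\times[-1,1]$ to a solid torus $N$.
Then $M=Y\cup N$, where $Y$ is the union of $V$ and $F\times[-1,1]$ along $F_+\cup F_-$ only.
The annulus $R=V\cap N$ runs once along $N$, and $\partial V=F_+\cup R\cup F_-$.

\begin{lemma}\label{lem:incomp}
$V$ is irreducible, and $F_\pm$ is incompressible in $Y$, hence also in $V$.
\end{lemma}

\begin{proof}
The first claim holds because $V$ lies in $S^3$ and has connected boundary.
If $F_\pm$ compresses in $Y$, then $\partial F_\pm$ bounds a disk in $Y$.
Filling $Y$ along this curve produces a sphere which meets the core of the filling once.
But this filling is a union of $Z$ and $T^2\times[-1,1]$, so it is a torus bundle, and it is irreducible.
\end{proof}

A path in $V$ with endpoints on $F_+\cup F_-$ is \textit{essential\/} if it is not homotopic into $F_+\cup F_-$ relative to its endpoints.
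We call a loop $\omega$ in $F_+$ \textit{annular\/} if there is a map $(S^1\times I,S^1\times\partial I)\to(V,F_+\cup F_-)$ which restricts to $\omega$ on $S^1\times\{0\}$ and to an essential path on $\{*\}\times I$.

\begin{lemma}\label{lem:annular}
There is a slope $u$ such that the homology class of every annular loop is a multiple of $u$.
\end{lemma}

\begin{proof}
We apply the characteristic pair theorem \cite{JS,Jo} to $(V,F_+\cup F_-)$.
It gives a submanifold of $V$ which meets $F_+\cup F_-$ in a $\pi_1$-injective subsurface $\Phi$.
Each of its components is either an $I$-bundle meeting $F_+\cup F_-$ in the associated $\partial I$-bundle, or a Seifert fibered manifold meeting $F_+\cup F_-$ in annuli.
Every $\pi_1$-injective map of an annulus into $(V,F_+\cup F_-)$ is homotopic, as a map of pairs, either into $F_+\cup F_-$ or into this submanifold.
Since $i_+$ is injective, every annular loop with non-zero homology class is therefore homotopic in $F_+$ into $\Phi$.

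If $\Phi\cap F_+$ is planar, then the intersection form vanishes on the image of its homology in $H_1(F)$.
This image has rank at most one, and we are done.

Otherwise a component of $\Phi\cap F_+$ is a once-punctured torus, and it belongs to an $I$-bundle.
Its Euler characteristic is odd, so the bundle is a product.
The other end lies in $F_-$, because $F_+$ does not contain two disjoint subsurfaces of genus one.
Hence, for every slope, $V$ contains an annulus of that slope running from $F_+$ to $F_-$.

Let $\mu_\pm\in H_1(Z)$ be the meridians of $H_\pm$.
Each of the slopes $\mu_++\mu_-$ and $\mu_+-\mu_-$ is a longitude of both $U_+$ and $U_-$.
The corresponding annuli extend to annuli bounded by $H$ whose interiors miss the band.
These induce the two different relative orientations of $H$.
So the union of one of them with the band is an orientable surface of genus one bounded by $K$.
This contradicts $g(K)\ge2$.
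\end{proof}

We fix such a slope $u$.

\begin{lemma}\label{lem:G}
There is a compact orientable surface $G$ properly embedded in $V$ with the following properties.
\begin{enumerate}
\item $\partial G$ consists of non-contractible circles in $\mathrm{Int}(F_+\cup F_-)$, and one of those in $F_+$ has slope $u$.
\item A properly embedded arc in $G$ either cuts off a disk from $G$ or is an essential path.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\xi\in H^1(V)$ by $\xi(i_+(x))=x\cdot u$.
This class vanishes on $R$, so it is dual to an oriented surface disjoint from $R$.
Compress this surface and boundary-compress it toward $F_+\cup F_-$ as far as possible, capping off contractible boundary circles and discarding spheres along the way.
The result $G$ is still dual to $\xi$, which gives (1).
By the usual outermost arc argument, the double of $G$ is incompressible in the double of $V$ along $F_+\cup F_-$.
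It is two-sided, hence $\pi_1$-injective.
An inessential path doubles to a null-homotopic loop, so (2) follows.
\end{proof}

Let $S$ be a compact surface properly embedded in $V$ which meets $R$ only in spanning arcs.
It may be disconnected or non-orientable.
Let $m(S)$ be the number of these arcs.
This number is even, since it equals the number of endpoints of $S\cap F_+$.
Define
\[
x(S)=\sum_{S'}\max\{0,\ m(S')-2\chi(S')\},
\]
where $S'$ runs over the components of $S$.
An arc in $S$ is \textit{trivial\/} if it cuts off a disk disjoint from $R$.
We call $S$ \textit{essential\/} if it satisfies the following conditions.
\begin{itemize}
\item $S\cap F_\pm$ contains no contractible circle and no boundary-parallel arc.
\item If $\Delta\subset V$ is a disk with $\Delta\cap S=\partial\Delta$, then $\partial\Delta$ bounds a disk in $S$.
\item If $\Delta\subset V$ is a disk whose boundary is the union of an arc $\Delta\cap S$ and an arc $\Delta\cap\partial V\subset F_\pm$, then the first arc is trivial in $S$.
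\end{itemize}
We do not assume that $S$ is $\pi_1$-injective, since this can fail for one-sided surfaces.

The next proof counts arcs which are parallel on two surfaces at once, in the manner of \cite{Go2}.

\begin{lemma}\label{lem:count}
There is a constant $C$ such that every essential surface $S$ satisfies
\[
\sum_\alpha|\alpha\cdot u|\le C\bigl(x(S)+m(S)\bigr),
\]
where $\alpha$ runs over the arcs and the non-separating circles of $S\cap F_+$.
\end{lemma}

\begin{proof}
Isotope $G$ so that it is transverse to $S$, and each component of $\partial G$ meets each component of $S\cap F_\pm$ minimally.
We use the following observation.

\smallskip
$(*)$ \textit{Let $g$ and $\alpha$ be components of $\partial G$ and $S\cap F_\pm$, and let $p\ne q$ be points of $g\cap\alpha$.
A loop which runs from $p$ to $q$ in $g$ and returns in $\alpha$ is non-zero in $H_1(F)$.
If $g$ is non-separating, then its class is not a multiple of $g$.}
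\smallskip

Indeed, if $g$ is non-separating, then $\alpha$ crosses $g$ always in the same direction, so the loop has non-zero intersection number with $g$.
If $g$ is parallel to $\partial F_\pm$, then $\alpha$ is an arc, $p$ and $q$ are near its two ends, and the loop represents the slope of $\alpha$.

We claim that no arc of $G\cap S$ cuts off a disk from $G$.
Otherwise take an outermost such arc $e$, with disk $\Delta$.
By the second condition on $S$, we can modify the interior of $\Delta$ so that it misses $S$.
By the third condition, $e$ is trivial in $S$.
The two disks cut off by $e$ show that a loop as in $(*)$ is null-homotopic in $V$.
This contradicts the injectivity of $i_\pm$.
So every arc of $G\cap S$ is an essential path by Lemma \ref{lem:G}.
In particular, it is non-trivial in $S$.

Let $g\subset F_+$ be a component of $\partial G$ of slope $u$.
For $p\in g\cap S$, let $e_p$ be the arc of $G\cap S$ which starts at $p$, oriented away from $p$.
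We consider isotopies of oriented arcs which keep the endpoints in $F_+\cup F_-$.
Suppose that $p\ne q$, and that $e_p$ and $e_q$ are isotopic both in $G$ and in $S$.
Following one isotopy by the reverse of the other shows that a loop as in $(*)$ is annular.
This contradicts Lemma \ref{lem:annular}.
Hence $p$ is determined by the isotopy classes of $e_p$ in $G$ and in $S$.

The number of classes which occur in $G$ is at most a constant $k$ depending only on $G$.
Now let $S'$ be a component of $S$ containing some $e_p$.
It is not a disk disjoint from $R$, since $e_p$ is non-trivial.
Nor is it an annulus or a M\"obius band disjoint from $R$, for then its boundary circle through $p$ would be an annular loop of slope different from $u$.
In all other cases, $S'$ contains at most $2m(S')-3\chi(S')$ disjoint, mutually non-isotopic, non-trivial unoriented arcs.
To see this, collapse each component of $S'\cap F_\pm$ to a vertex and count the edges of a triangulation; a disk with $m(S')=2$ contains just one such arc.
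Since
\[
2m(S')-3\chi(S')\le2\bigl(x(S')+m(S')\bigr),
\]
at most $4(x(S)+m(S))$ oriented classes occur in $S$.
Therefore
\[
\sum_\alpha|\alpha\cdot u|\le|g\cap S|\le4k\bigl(x(S)+m(S)\bigr).\qedhere
\]
\end{proof}

\section{Properties of $K_j$}\label{sec:property}

The same estimate controls spanning surfaces and tori, so we treat them together.

\begin{proposition}\label{prop:distance}
There is a constant $C'$, independent of $j$, with the following properties.
\begin{enumerate}
\item $d(s_j,u)\le C'(b(K_j)+1)$.
\item If $K$ is hyperbolic and $E(K_j)$ contains a torus which is incompressible in $M$, then $d(s_j,u)\le C'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=s_j$ and $X=E(K_j)$.
In case (1), let $\mathcal{S}$ be the set of spanning surfaces for $K_j$ of maximal Euler characteristic $\chi_0=1-b(K_j)$.
In case (2), let $\mathcal{S}$ be the set of tori in $X$ which are incompressible in $M$, and put $\chi_0=0$.
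Consider the members of $\mathcal{S}$ which are transverse to $F_\pm$ and meet $N$ in meridian disks, each meeting $R$ in one spanning arc.
We call such a surface \textit{minimal\/} if the number $m$ of these disks is as small as possible.

\medskip
\textit{Step 1. Removing contractible circles.}
Let $\Sigma$ be minimal, and let $\Delta$ be a disk in the interior of $X\cap Y$ with $\Delta\cap\Sigma=\partial\Delta$.
Then $\partial\Delta$ bounds a disk $\Delta'$ in $\Sigma$.
This is clear in case (2).
In case (1), we could otherwise compress $\Sigma$ and discard any closed component to obtain a spanning surface of larger Euler characteristic.
Replacing $\Delta'$ by $\Delta$ gives another member of $\mathcal{S}$, so $\Delta'$ misses $N$ by minimality.
By Lemma \ref{lem:incomp}, $\Delta'$ meets $F_\pm$ only in circles which are contractible in $F_\pm$.

Applying this exchange to innermost disks in $F_\pm$, we can remove all contractible circles from $\Sigma\cap F_\pm$ without changing the other components.
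Each exchange discards some components of $\Sigma\cap V$, and possibly caps off a boundary circle of another.
So it does not increase $x(\Sigma\cap V)$.
We call this process \textit{cleaning}, and a minimal surface without such circles \textit{clean}.

For a clean $\Sigma$, the surface $\Sigma\cap V$ satisfies the first two conditions in the definition of an essential surface.
Indeed, an outermost boundary-parallel arc in $F_\pm$ would guide an isotopy of $\Sigma$ reducing $m$ by two.
Also, if $\Delta\subset V$, then the disk $\Delta'$ above misses $N\cup F_+\cup F_-$, so it lies in $V$.

\medskip
\textit{Step 2. The weight of a clean surface.}
If $\Sigma$ is clean, then $\Sigma\cap F_+$ contains an arc or a non-separating circle.
For otherwise it consists of circles parallel to $\partial F_+$, and $\Sigma$ misses a curve of each slope in $F_+$.
In case (1) this is impossible, because $s\times\{1\}$ is isotopic in $X$ to a meridian of $K_j$, which has odd intersection number with $\Sigma$.
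In case (2), $\Sigma$ would lie in the exterior of $s_0\times\{1\}$, which is homeomorphic to $E(K)$.
Being incompressible in $M$, it would be essential there, although $K$ is hyperbolic.

If $m>0$, put $\nu=m/2$, and let $\alpha_1,\dots,\alpha_\nu$ be the slopes of the arcs of $\Sigma\cap F_+$.
If $m=0$, put $\nu=1$, and let $\alpha_1$ be the common slope of the non-separating circles of $\Sigma\cap F_+$.
The \textit{weight\/} of $\Sigma$ is
\[
w(\Sigma)=2x(\Sigma\cap V)+\sum_{i=1}^{\nu}d(\alpha_i,s).
\]

\medskip
\textit{Step 3. Some clean surface satisfies}
\begin{equation}\label{eq:weight}
w(\Sigma)\le9\nu-4\chi_0 .
\end{equation}
Let $P$ be the pair of pants $(F\times\{0\})\cap X$.
Its two boundary circles on $\partial X$ are meridians of $K_j$.
Take a minimal $\Sigma$ transverse to $P$, whose boundary in case (1) meets each of these meridians once.
As in Step 1, we may assume that no circle of $\Sigma\cap P$ is contractible in $P$.

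The manifold $X\cap(F\times[-1,1])$ is a regular neighborhood of $P\cup\partial X$ in $X\cap Y$, and after an isotopy we may treat it as arbitrarily thin.
Then $\Sigma\cap F_\pm$ is a copy of $\Sigma\cap P$, joined in case (1) by one half of $\partial\Sigma$.
It crosses $s$ at most once, so $d(\alpha_i,s)\le1$ for all $i$.
Each of its circles either crosses $s$ once or is parallel to a boundary circle of $P$.
Thus $\Sigma$ is clean.

The surface $\Sigma\cap V$ is obtained from $\Sigma$ by removing $m$ disks and cutting along $\Sigma\cap P$, which contains at least $m/2$ arcs.
Hence $\chi(\Sigma\cap V)\ge\chi_0-m/2$.
No component of $\Sigma\cap V$ is closed, by Step 2, and none is a disk disjoint from $R$, by Lemma \ref{lem:incomp}.
So every component $S'$ has $m(S')-2\chi(S')\ge0$, and
\[
x(\Sigma\cap V)=m-2\chi(\Sigma\cap V)\le2m-2\chi_0 .
\]
Since $m\le2\nu$, this gives \eqref{eq:weight}.

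\medskip
\textit{Step 4. An essential surface in $V$.}
Choose a clean $\Sigma$ for which the triple
\[
\bigl(w(\Sigma),\ x(\Sigma\cap V),\ \text{number of components of }\Sigma\cap(F_+\cup F_-)\bigr)
\]
is lexicographically least, and put $S=\Sigma\cap V$.
We claim that $S$ is essential.

If not, then by Step 1 there is a disk $\Delta$ as in the third condition such that $e=\Delta\cap S$ is non-trivial.
Let $S'$ be the component of $S$ containing $e$.
Isotope $\Sigma$ across $\Delta$, and then clean it.
The isotopy cuts $S$ along $e$, and changes $\Sigma\cap F_\pm$ by a band move along $\Delta\cap F_\pm$.

Suppose first that $x(S')>0$.
Then $x(S')\ge2$, because $m(S')$ is even.
As $e$ is non-trivial, cutting along it produces no disk disjoint from $R$.
So $x(\Sigma\cap V)$ drops by at least $2$.
The band move involves at most two components, so at most two of the $\alpha_i$ change.
The new components can be pushed off the old ones, unless the band joins opposite sides of a single component.
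In that event the new component meets the old one in at most two points.
In either case an old slope and a new slope have intersection number at most $3$ in absolute value, so their distance is at most $2$.
Hence $\sum d(\alpha_i,s)$ increases by at most $4$.
Thus the weight does not increase and the second entry drops, a contradiction.

Suppose next that $x(S')=0$.
Then $S'$ is a disk with $m(S')=2$, or an annulus or M\"obius band disjoint from $R$.
A disk is impossible, since the ends of $e$ would lie on the same arc of $S'\cap F_\pm$ and $e$ would be trivial.
So cutting along $e$ turns $S'$ into a disk disjoint from $R$.
Its boundary is contractible in $F_\pm$ and disappears in the cleaning.
The net effect on $\Sigma\cap(F_+\cup F_-)$ is to delete the circles $\partial S'$.
By Step 2, the $\alpha_i$ are unchanged.
The first two entries do not increase and the third drops, again a contradiction.

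\medskip
\textit{Step 5. The estimate.}
The surface chosen in Step 4 satisfies \eqref{eq:weight}.
By Lemma \ref{lem:count},
\begin{align*}
\nu\,d(s,u)&\le\sum_i d(s,\alpha_i)+\sum_i|\alpha_i\cdot u|\\
&\le w(\Sigma)+C\bigl(x(S)+m\bigr)\\
&\le(1+C)(9\nu-4\chi_0)+2C\nu .
\end{align*}
Now $\nu\ge1$, and $-\chi_0\le b(K_j)$ in case (1), while $\chi_0=0$ in case (2).
Dividing by $\nu$ proves both claims with $C'=9+11C$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{thm:general}.}
\enspace
Lemma \ref{lem:slope} gives $K_j(n)\cong K(n)$.
By Lemma \ref{lem:far} and Proposition \ref{prop:distance}(1),
\[
C'(b(K_j)+1)\ge d(s_j,u)\ge j-d(s_0,u),
\]
which is the required bound. \hfill $\Box$

\section{An explicit example}\label{sec:example}

Let $K$ be the knot $6_2$.
It is the $2$-bridge knot of type $4/11=1/(3-1/4)$.
It is hyperbolic, has genus two, and has unknotting number one.
So $K$ arises from the unknot by pushing out a finger which clasps the knot.
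Cutting the finger leaves the unknot together with a meridian.
Thus $K$ is a band sum of the Hopf link.

\begin{lemma}\label{lem:62}
After replacing $K$ by its mirror image if necessary, $K(8)$ is irreducible, is toroidal, and contains a Klein bottle.
\end{lemma}

\begin{proof}
The continued fraction above exhibits $K$ as the boundary of a plumbing of two bands with three and four half-twists.
This surface is a once-punctured Klein bottle.
Surgery along its boundary slope contains a Klein bottle, so that slope is exceptional.
By Brittenham and Wu \cite{BW}, the $2$-bridge knot of type $1/(b_1-1/b_2)$, with $b_1$ odd, $b_2$ even and $|b_1|,|b_2|>2$, has exactly one non-trivial exceptional surgery.
It is toroidal, and its slope is $2b_2$ up to the choice of mirror image.
Finally, no surgery on a hyperbolic $2$-bridge knot is reducible \cite{HT}.
\end{proof}

We now take $n=8$ in the construction, so that $M=K(8)$.

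\begin{proposition}\label{prop:hyp}
$K_j$ is hyperbolic for all sufficiently large $j$.
\end{proposition}

\begin{proof}
Take $j$ so large that $d(s_j,u)>C'$.
By Moser's classification \cite{Mo}, surgery on a torus knot or the unknot never gives a toroidal manifold with finite first homology.
So it suffices to show that $K_j$ is not a satellite knot.

Suppose that it is.
Choose a solid torus $W$ containing $K_j$ such that $\partial W$ is essential in $E(K_j)$, and the core $L$ of $W$ is a torus knot or a hyperbolic knot.
By Proposition \ref{prop:distance}(2), $\partial W$ compresses in $M$.
Hence it compresses in the manifold $W'$ obtained from $W$ by $8$-surgery on $K_j$.

From here we argue as in \cite{ET}.
By Gabai \cite{Ga2} and Scharlemann \cite{Sc}, either $W'$ is the connected sum of a solid torus and a non-trivial lens space, or $W'$ is a solid torus and $K_j$ is a braid in $W$ of winding number $q\ge2$.
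The first is impossible, as $M$ is irreducible and toroidal.
In the second case, $H_1(W')\cong\mathbb{Z}\oplus\mathbb{Z}/\gcd(8,q)$ shows that $q$ is odd, and $M\cong L(8/q^2)$ \cite{Go1}.
Then $L$ is not a torus knot, again by \cite{Mo}.
But a toroidal slope of a hyperbolic knot has denominator at most two \cite{GL}, whereas $q^2\ge9$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
\enspace
By Lemmas \ref{lem:slope} and \ref{lem:62}, $K_j(8)\cong M$ contains a Klein bottle.
By Proposition \ref{prop:hyp}, all but finitely many $K_j$ are hyperbolic.
The proof of Theorem \ref{thm:general} shows that $b(K_j)$ tends to infinity, and hence so does the crosscap number.

Suppose that a Klein bottle in $K_j(8)$ meets the core transversely in $t$ points.
Its intersection with $E(K_j)$ is a non-orientable surface of Euler characteristic $-t$, with $t$ boundary circles of slope $8$.
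Join adjacent circles in pairs by annuli in $\partial E(K_j)$, and push these annuli inward.
If $t$ were even, we would obtain a closed non-orientable surface in $S^3$.
So $t$ is odd, and we obtain a spanning surface with first Betti number $t+1$.
Therefore $t\ge b(K_j)-1$, which tends to infinity. \hfill $\Box$

\end{document}
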